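\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=1.16in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newcommand{\mk}{\Bbbk}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\SG}{\mathrm{S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\RO}{\underline{\mathrm{Rep}}\,O_\delta}
\newcommand{\RG}{\underline{\mathrm{Rep}}\,GL_\delta}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
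\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cJ}{\mathcal{J}}

\title[Staircases and polynomial identities]{Staircases, Deligne categories and polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor ideal, Deligne category, supermatrix, polynomial identity, Amitsur--Levitzki theorem, Nagata--Higman theorem}
\subjclass[2020]{16R10, 16R30, 18M05, 17B10}

\begin{document}

\begin{abstract}
We determine the least degree of a polynomial identity which holds for all supermatrices of a given total size, without and with orthosymplectic involution. Dually, we determine the exact nilpotency index imposed by the trace-free parts of their Cayley--Hamilton identities. Without involution, this index is the number $n(n+1)/2$ in Kuzmin's conjecture. Both results come from one linear combination of connected Brauer diagrams, which belongs to a single Young diagram of staircase shape. It also generates the tensor ideals in $\RG$ and $\RO$.
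\end{abstract}

\maketitle

\section*{Introduction}

Let $\mk$ be an algebraically closed field of characteristic zero. Coulembier proved in \cite{Co} that the non-zero proper tensor ideals in Deligne's categories $\RG$ and $\RO$ are the kernels of the functors to representations of $\GL(a|b)$ and $\OSp(a|2b)$. In classical language, these kernels consist of the \emph{trace} identities of supermatrices. The first such identity has degree $r_c=(a+1)(b+1)$.

Two older problems ask what remains of this second fundamental theorem when traces are not available. The first asks for the least degree of an identity in which no traces occur. For ordinary $n\times n$ matrices the answer is $2n$, by Amitsur--Levitzki \cite{AL}. The second sets all traces to zero. The Cayley--Hamilton identity then becomes $x^n=0$, and one asks for the least $d(n)$ such that this forces $x_1\cdots x_{d(n)}=0$. Kuzmin \cite{Ku} proved $d(n)\ge n(n+1)/2$ and conjectured equality. Razmyslov \cite{Ra1} proved $d(n)\le n^2$, which Goel \cite{Go} recently lowered to $n^2-2$ for $n\ge3$.

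In this paper we solve both problems exactly when the total size of the supermatrices is fixed, and its division into an even and an odd part is not. This is the natural form of the question in a tensor category, where the total size of an object is the growth rate of its tensor powers. The results are Theorems~\ref{ThmAL} and~\ref{ThmNH}, summarised in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
supergroups & size & least degree of an identity & nilpotency index\\
 & & for all sizes $\le n$ & for all sizes $\ge n$\\ \hline
$\GL(a|b)$ & $a+b$ & $n(n+3)/2$ & $n(n+1)/2$\\
$\OSp(a|2b)$ & $a+2b$ & $\lfloor n^2/4\rfloor+n$ & $\lfloor (n+1)^2/4\rfloor$\\
$\OSp(a|2b)$ & $a+b$ & $n(n+3)/2$ & $n(n+1)/2$
\end{tabular}
\end{center}

In particular, Kuzmin's number is the exact answer once $x^n=0$ is accompanied by its counterparts for the other $(a|b)$ with $a+b=n$. We stress that this falls short of Kuzmin's conjecture, which concerns $x^n=0$ alone and which we do not prove. Neither do we find the least degree of an identity for one fixed supergroup. For the orthosymplectic and periplectic supergroups we only obtain bounds, which differ asymptotically by a factor two when the superdimension is fixed.

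The proofs are short, and their ingredients are classical. The polynomial we use in the general linear case is the identity of algebraicity for matrices, see \cite{DF}, and one of its monomials is essentially Kuzmin's word. It vanishes on supermatrices because a generic supermatrix can be diagonalised, see \cite{Be, KV}. The passage from nil algebras to Young diagrams is due to Razmyslov, Procesi and Formanek \cite{Ra1, Pr, Fo}. Our contribution is the observation that the degree of this polynomial is exactly the number of pairs $(a,b)$ for which it vanishes, and that the same happens for three analogues with involution. This leaves room for only one Young diagram, and makes the upper and lower bounds meet.

The paper is organised as follows. Section~\ref{SecPrel} recalls the relation between trace identities and diagrams. Section~\ref{SecStair} proves the staircase theorem. Sections~\ref{SecAL} and~\ref{SecNH} derive the two columns of the table. Section~\ref{SecFurther} gives applications to generators of tensor ideals, to individual supergroups and to orthogonal invariants.

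\section{Trace polynomials and diagrams}\label{SecPrel}

We set $\mN=\{0,1,2,\ldots\}$. Algebras are associative and need not be unital.

\subsection{Signatures}

\subsubsection{} A \textbf{signature} is a pair $(a,b)\in\mN^2$. We identify it with the box in row $a+1$ and column $b+1$ of a Young diagram. So $(a,b)\in\lambda$ means $\lambda_{a+1}>b$.

We treat three cases at once. In each, a signature determines a superspace $V=V_{a,b}$ and has a \textbf{size}.
\begin{enumerate}
\item[(G)] $V=\mk^{a|b}$, and the size is $a+b$.
\item[(O)] $V=\mk^{a|2b}$ with an even non-degenerate supersymmetric form, and the size is $a+2b$.
\item[(J)] $V$ is as in (O), and the size is $a+b$.
\end{enumerate}
The size in (J) is the number of distinct eigenvalues of a generic even self-adjoint operator.

\subsubsection{}\label{DefLambda} For $D\ge1$, the \textbf{staircase} $\Lambda_D$ is the Young diagram formed by all signatures of size less than $D$. Its number of boxes is
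$$N_D\;=\;\begin{cases}D(D+1)/2&\mbox{in cases (G) and (J),}\\ \lfloor (D+1)^2/4\rfloor&\mbox{in case (O).}\end{cases}$$
For example, $\Lambda_4$ is $(4,3,2,1)$ in cases (G) and (J), and $(2,2,1,1)$ in case (O).

\subsection{Supermatrices}

\subsubsection{} Let $E$ be the Grassmann algebra on countably many generators. The algebra of supermatrices on $V$ is
$$M(V)\;=\;(E\otimes\End(V))_{\bar 0}.$$
It carries the supertrace $\str:M(V)\to E_{\bar0}$, and the pairing $\str(XY)$ is non-degenerate. In cases (O) and (J), taking adjoints defines an involution $\ast$ of $M(V)$ with $\str(X^\ast)=\str(X)$.

\subsubsection{} In cases (O) and (J), a \textbf{polynomial} will always mean a non-commutative polynomial in letters $x_i$ and $x_i^\ast$, and algebras will always be equipped with an involution. In case (G) there are no starred letters. Since the characteristic is zero, a non-zero identity can be replaced by a non-zero multilinear one of at most the same degree.

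\subsection{The second fundamental theorem}

\subsubsection{}\label{DefP} Let $P_N$ be the space of multilinear trace polynomials in $x_1,\ldots,x_N$. Its basis consists of the products of formal traces of non-empty words, in which each index occurs once. Words inside a trace are taken up to rotation and, in cases (O) and (J), up to $\ast$.

In case (G) this basis is the symmetric group $\SG_N$. In cases (O) and (J) it is the set of perfect matchings of $2N$ points, two for each letter. Thus $P_N$ is the space of morphisms from the unit object to $(X\otimes X^\vee)^{\otimes N}$, for $X$ the generator of $\RG$ or $\RO$. It is a module for $\SG_N\times\SG_N$, respectively $\SG_{2N}$, and it decomposes without multiplicities:
\begin{equation}\label{eqP}
P_N=\bigoplus_{\lambda\vdash N}P_\lambda,\qquad P_\lambda\simeq\begin{cases}S^\lambda\boxtimes S^\lambda&\mbox{in case (G),}\\ S^{2\lambda}&\mbox{in cases (O) and (J).}\end{cases}
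\end{equation}
Here $S^\mu$ is the Specht module. For the second line, see \cite[VII.2]{Ma}.

We equip $P_N$ with the bilinear form $\langle\cdot,\cdot\rangle$ for which the basis is orthonormal. It is invariant and Specht modules are self-dual, so the decomposition \eqref{eqP} is orthogonal.

\subsubsection{} Let $K_{a,b}(N)\subset P_N$ be the space of trace polynomials which vanish on $M(V_{a,b})$ when $\tr$ is read as $\str$. It is the intersection of $P_N$ with the kernel of the functor from Deligne's category which sends $X$ to $V_{a,b}$. We will use the second fundamental theorem in the following form:
\begin{equation}\label{eqSFT}
K_{a,b}(N)\;=\;\bigoplus_{\lambda\vdash N,\ (a,b)\in\lambda}P_\lambda .
\end{equation}
For $\GL(a|b)$ this is in \cite{BR, Ra2}. For $\OSp(a|2b)$ it is the theorem of Lehrer--Zhang \cite{LZ}, which states that $S^{2\lambda}$ lies in the kernel if and only if $2\lambda$ contains the rectangle with $a+1$ rows and $2b+1$ columns.

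\subsection{Connected trace polynomials}

\subsubsection{}\label{DefC} Let $C_N\subset P_N$ be the span of the basis elements which consist of a single trace. We call its elements \textbf{connected}, and write $f\mapsto f^c$ for the orthogonal projection $P_N\to C_N$. A connected basis element can be written in exactly one way as $\tr(wx_N)$, with $w$ a word. Hence
$$p\;\mapsto\;\tr(p\,x_N)$$
is an isomorphism from the space of multilinear polynomials in $x_1,\ldots,x_{N-1}$ to $C_N$. By non-degeneracy of the supertrace, $p$ is an identity of $M(V_{a,b})$ if and only if $\tr(p\,x_N)\in K_{a,b}(N)$.

\section{The staircase theorem}\label{SecStair}

\subsection{Statement}

\subsubsection{}\label{Defp} Fix $D\ge1$. We define $r\in\mN$, exponents $e_1<\cdots<e_r$ and an element $z$, linear in a letter $x$, as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
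case & $D$ & $(e_1,\ldots,e_r)$ & $z$\\ \hline
(G) & $r$ & $(0,1,\ldots,r-1)$ & $x$\\
(J) & $r$ & $(0,1,\ldots,r-1)$ & $x+x^\ast$\\
(O), $D$ even & $2r$ & $(1,3,\ldots,2r-1)$ & $x-x^\ast$\\
(O), $D$ odd & $2r-1$ & $(0,2,\ldots,2r-2)$ & $x-x^\ast$
\end{tabular}
\end{center}
With further letters $y_1,\ldots,y_r$, we set
\begin{equation}\label{eqp}
p_D\;=\;\sum_{w\in\SG_r}\sgn(w)\;z^{e_{w(1)}}\,y_1\,z^{e_{w(2)}}\,y_2\cdots y_{r-1}\,z^{e_{w(r)}}.
\end{equation}
The degree of $\tr(p_Dy_r)$ is $r+\sum_ie_i$. In the four rows this is $r(r+1)/2$, $r(r+1)/2$, $r^2+r$ and $r^2$. In every row it therefore equals $N_D$. We let $v_D\in C_{N_D}$ be the full linearisation of $\tr(p_Dy_r)$.

\begin{thm}\label{ThmStair}
The connected trace polynomial $v_D$ is non-zero and lies in the single summand $P_{\Lambda_D}$.
\end{thm}

\begin{rem}
The alternants $\det(t_j^{e_i})$ are, up to sign, the products of the positive roots of types $A_{r-1}$, $B_r$ and $D_r$.
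\end{rem}

\subsection{Restriction to diagonal matrices}

We precede the proof with two lemmata. The first is the usual argument for injectivity in Chevalley's restriction theorem.

\begin{lemma}\label{LemRes}
Let $\fg\subset\End(V)$ be a Lie subsuperalgebra and $\fp\subset\End(V)$ a graded subspace with $[\fg,\fp]\subset\fp$. Let $\fa\subset\fp_{\bar0}$ be a subspace such that $\fp=\fa+[\fg,h]$ for some $h\in\fa$. For any $\fg$-module $U$, an invariant $F\in\Sym(\fp^\ast)\otimes U$ which restricts to zero on $\fa$ is zero.
\end{lemma}
\begin{proof}
Choose a graded complement $\fn$ of $\fa$ in $\fp$, so that $\Sym(\fp^\ast)=\mk[\fa]\otimes\Sym(\fn^\ast)$. Suppose that $F\neq0$, and let $F_s$ be its non-zero component of lowest degree $s$ in $\fn^\ast$. By assumption $s\ge1$.

An element $\xi\in\fg$ acts on $\Sym(\fp^\ast)\otimes U$ by an operator which lowers this degree by at most one. At a point $h\in\fa$, the part which does lower the degree is, up to sign, the derivative along the $\fn$-component of $[\xi,h]$. Taking the component of degree $s-1$ in $\xi F=0$, we find that all these derivatives annihilate $F_s(h)\in\Sym^s(\fn^\ast)\otimes U$. For $h$ in a dense open subset of $\fa$, the directions span $\fn$. Since $s\ge1$ and the characteristic is zero, $F_s(h)=0$ for such $h$. Hence $F_s=0$, a contradiction.
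\end{proof}

\begin{lemma}\label{LemVan}
The polynomial $p_D$ is an identity of $M(V_{a,b})$ whenever $(a,b)$ has size less than $D$.
\end{lemma}
\begin{proof}
Set $V=V_{a,b}$. We first choose $\fg,\fp,\fa$ as in Lemma~\ref{LemRes}, such that $z$ takes values in $(E\otimes\fp)_{\bar0}$.

In case (G) we take $\fg=\fp=\End(V)$ and let $\fa$ be the diagonal matrices. Any $h\in\fa$ with distinct eigenvalues satisfies $\fp=\fa\oplus[\fg,h]$.

In case (O) we let $\fg=\fp=\mathfrak{osp}(V)$ be the skew-adjoint operators. Take a homogeneous basis of $V$ consisting of hyperbolic pairs, together with one further vector if $a$ is odd. Let $\fa$ be the diagonal elements of $\fg$. The eigenvalues of $h\in\fa$ are $\pm h_1,\ldots,\pm h_m$ with $m=\lfloor (a+2b)/2\rfloor$, together with $0$ if $a$ is odd. For generic $h$ they are distinct, so the centraliser of $h$ in $\fg$ is $\fa$. As $h$ is semisimple, we get $\fg=\fa\oplus[\fg,h]$.

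In case (J) we take $\fg=\mathfrak{osp}(V)$ and let $\fp$ be the self-adjoint operators. Write $V$ as an orthogonal sum of $a$ even lines and $b$ odd planes. Let $\fa$ consist of the operators which are scalar on each summand, and take $h\in\fa$ with distinct scalars. The centraliser $Z$ of $h$ in $\End(V)$ is the sum of the endomorphism algebras of the summands. A self-adjoint operator on a symplectic plane is a scalar, so $Z\cap\fp=\fa$. We have $\End(V)=Z\oplus[\End(V),h]$, with $[\fg,h]\subset\fp$ and $[\fp,h]\subset\fg$. Taking self-adjoint parts yields $\fp=\fa\oplus[\fg,h]$.

Now we consider the $\fg$-equivariant polynomial map
$$F:\fp\to\End(V)^{\otimes r},\qquad F(u)=\sum_{w\in\SG_r}\sgn(w)\;u^{e_{w(1)}}\otimes\cdots\otimes u^{e_{w(r)}}.$$
For $h\in\fa$, the operator $F(h)$ acts on a tensor product of eigenvectors with eigenvalues $t_1,\ldots,t_r$ by the scalar $\det(t_j^{e_i})$. We claim that this scalar is zero.
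\begin{itemize}
\item In cases (G) and (J) it is $\prod_{i<j}(t_j-t_i)$, and $h$ has at most $a+b<r$ distinct eigenvalues.
\item In case (O) with $D=2r$ it is $\prod_it_i\prod_{i<j}(t_j^2-t_i^2)$, and $h^2$ has at most $\lfloor(a+2b)/2\rfloor<r$ distinct non-zero eigenvalues.
\item In case (O) with $D=2r-1$ it is $\prod_{i<j}(t_j^2-t_i^2)$, and $h^2$ has at most $\lceil(a+2b)/2\rceil<r$ distinct eigenvalues.
\end{itemize}
By Lemma~\ref{LemRes}, $F=0$. The value of $p_D$ is obtained from $F(z)$ by inserting $y_1,\ldots,y_{r-1}$ between the tensor factors and multiplying. Hence it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmStair}]
The monomials of $p_D$ without starred letters are pairwise distinct and have coefficients $\pm1$. So $p_D$ is non-zero, and so is its linearisation. By \ref{DefC}, we have $v_D\neq0$.

By Lemma~\ref{LemVan}, $v_D\in K_{a,b}(N_D)$ for every box $(a,b)$ of $\Lambda_D$. By \eqref{eqSFT}, each $\lambda$ for which $v_D$ has a non-zero component in $P_\lambda$ therefore contains $\Lambda_D$. Both diagrams have $N_D$ boxes, so $\lambda=\Lambda_D$.
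\end{proof}

\section{The Amitsur--Levitzki theorem}\label{SecAL}

\subsection{Supermatrices}

\begin{thm}\label{ThmAL}
Let $n\ge1$. The least degree of a non-zero polynomial which is an identity of $M(V_{a,b})$ for all signatures of size $n$ is
$$\begin{cases}n(n+3)/2&\mbox{in cases {\rm (G)} and {\rm (J)},}\\ \lfloor n^2/4\rfloor+n&\mbox{in case {\rm (O)}.}\end{cases}$$
It is attained by $p_{n+1}$, which is also an identity for all smaller sizes.
\end{thm}
\begin{proof}
The displayed number is $N_{n+1}-1$, the degree of $p_{n+1}$. By Lemma~\ref{LemVan} this polynomial has the required property.

Conversely, let $p$ be a non-zero multilinear identity of degree $N-1$ for all signatures of size $n$. Choose $\lambda\vdash N$ such that $\tr(p\,x_N)$ has a non-zero component in $P_\lambda$. By \ref{DefC} and \eqref{eqSFT}, $\lambda$ contains every box of size $n$. Any box of smaller size lies above one of those in the same column. Hence $\lambda\supset\Lambda_{n+1}$ and $N\ge N_{n+1}$.
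\end{proof}

\subsection{Tensor categories}

\subsubsection{} Let $\mathbf{T}$ be an abelian rigid symmetric $\mk$-linear monoidal category, with objects of finite length and in which the unit has endomorphism algebra $\mk$. For $Y\in\mathbf{T}$ we have the algebra $Y\otimes Y^\vee$ in $\mathbf{T}$. A symmetric self-duality of $Y$ equips it with an involution. A multilinear polynomial of degree $d$ is an identity of this algebra if the corresponding morphism $(Y\otimes Y^\vee)^{\otimes d}\to Y\otimes Y^\vee$ is zero. We say that $Y$ has \textbf{growth at most $n$} if $Y^{\otimes s}$ has length at most $n^s$, for all $s$.

\subsubsection{}\label{Class} We recall the classification in \cite[Theorems~7.1.1 and~7.2.1]{Co}. For $\delta\notin\mZ$, the categories $\RG$ and $\RO$ have no non-zero proper tensor ideals. For $\delta\in\mZ$, those ideals form a chain $\cJ_1\supsetneq\cJ_2\supsetneq\cdots$. They are the kernels of the functors $X\mapsto V_{a,b}$, for the $V_{a,b}$ of superdimension $\delta$, listed by increasing size.

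\begin{cor}\label{CorTC}
Let $n\ge1$.
\begin{enumerate}[(i)]
\item The least degree of a non-zero multilinear identity shared by the algebras $Y\otimes Y^\vee$, for all $\mathbf{T}$ and all $Y$ of growth at most $n$, is $n(n+3)/2$.
\item For symmetrically self-dual $Y$ and identities with involution, the least degree is $\lfloor n^2/4\rfloor+n$.
\end{enumerate}
\end{cor}
\begin{proof}
The lower bounds follow from Theorem~\ref{ThmAL}, with $\mathbf{T}$ the category of super vector spaces.

For the upper bounds, consider the functor $X\mapsto Y$ from $\RG$, respectively $\RO$, with $\delta=\dim Y$, see \cite{De}. The length of $Y^{\otimes s}$ is at least $\sum_\mu\dim S^\mu$, where $\mu\vdash s$ runs over the partitions whose Schur functor does not annihilate $Y$. If the functor were faithful, this sum would be at least $\sqrt{s!}$, which is impossible. By \ref{Class}, its kernel is thus that of some $X\mapsto V_{a,b}=:V$. In particular, the same Schur functors annihilate $Y$ and $V$.

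By Schur--Weyl duality for $V$, see \cite{BR}, the above sum is at least $(\dim V_{\bar0}+\dim V_{\bar1})^s$ divided by a polynomial in $s$. So $(a,b)$ has size at most $n$ in case (G), respectively (O). By Lemma~\ref{LemVan}, $v_{n+1}$ lies in the kernel. By rigidity, this says that the linearisation of $p_{n+1}$ is an identity of $Y\otimes Y^\vee$.
\end{proof}

\section{The Nagata--Higman theorem}\label{SecNH}

\subsection{Trace-free identities}

\subsubsection{}\label{DefI} Let $(a,b)\neq(0,0)$. For $f\in K_{a,b}(N)$ we write $f^c=\tr(p\,x_N)$, and call $p$ a \textbf{trace-free Cayley--Hamilton identity} of signature $(a,b)$. Equivalently, we write $f=\tr(q\,x_N)$ for a polynomial $q$ with trace coefficients, and set all traces in $q$ to zero.

These identities hold in any subalgebra of $M(V_{a,b})$ on which the supertrace vanishes, assumed to be $\ast$-stable in cases (O) and (J). In case (G) and signature $(n,0)$, they are the multilinear consequences of $x^n=0$, see \cite{Ra1, Fo}.

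\begin{thm}\label{ThmNH}
Let $n\ge2$, and set $N=n(n+1)/2$ in cases {\rm (G)} and {\rm (J)}, and $N=\lfloor(n+1)^2/4\rfloor$ in case {\rm (O)}. Consider the algebras $A$ which satisfy the trace-free Cayley--Hamilton identities of all signatures of size at least $n$.
\begin{enumerate}[(i)]
\item Every such algebra satisfies $A^N=0$.
\item There is such an algebra with $A^{N-1}\neq0$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item By \eqref{eqSFT}, it suffices to impose the signatures of size $n$ in cases (G) and (J), and those of sizes $n$ and $n+1$ in case (O).
\item In case (G), part (ii) contains Kuzmin's inequality $d(n)\ge n(n+1)/2$. Other proofs of that inequality are in \cite{Ku, DF, Do}.
\item Razmyslov's bound $d(n)\le n^2$ uses the two extreme signatures $(n,0)$ and $(0,n)$, which have the same trace-free identities. They confine Young diagrams to a square. The intermediate signatures cut this square down to the staircase, where the argument becomes sharp.
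\end{enumerate}
\end{rem}

\subsection{Proof}

For $L\ge1$ we set
$$K(L)\;=\sum_{(a,b)\notin\Lambda_n}K_{a,b}(L)\;=\bigoplus_{\lambda\vdash L,\ \lambda\not\subset\Lambda_n}P_\lambda,$$
where the second equality is \eqref{eqSFT}. Let $A$ be the relatively free non-unital algebra, on generators $x_1,x_2,\ldots$, for the identities in the theorem.

\begin{lemma}\label{LemT}
For $L\ge2$, a multilinear polynomial $p$ in $x_1,\ldots,x_{L-1}$ is zero in $A$ if and only if $\tr(p\,x_L)\in K(L)^c$.
\end{lemma}
\begin{proof}
If $\tr(p\,x_L)\in K(L)^c$, then $p$ is a sum of defining identities. For the converse, we must show that the polynomials with this property are closed under the operations which produce multilinear consequences.

The spaces $K_{a,b}(L)$ are preserved by renaming letters, by $x_i\mapsto x_i^\ast$ where this applies, and by substituting a product of two letters for one letter. None of these changes the number of traces in a monomial, so they commute with $f\mapsto f^c$. Applied to $x_1,\ldots,x_{L-1}$, they give substitutions in $p$. Substituting $x_Lx_{L+1}$ or $x_{L+1}x_L$ for $x_L$ turns $p$ into $p\,x_L$ or $x_L\,p$. Finally, replacing $x_L$ by $x_L^\ast$ turns $p$ into $p^\ast$.
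\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmNH}]
We have $N=N_n=|\Lambda_n|$. No partition of $N+1$ is contained in $\Lambda_n$. So $K(N+1)=P_{N+1}$ and $K(N+1)^c=C_{N+1}$. By Lemma~\ref{LemT}, $x_1\cdots x_N=0$ in $A$, which proves (i).

By Theorem~\ref{ThmStair} and \ref{DefP}, the element $v_n$ is orthogonal to $K(N)$. As $v_n$ is connected, we have
$$\langle v_n,f^c\rangle\;=\;\langle v_n,f\rangle\;=\;0,\qquad\mbox{for all $f\in K(N)$.}$$
Since $v_n\neq0$, it follows that $K(N)^c\neq C_N$. By Lemma~\ref{LemT}, some monomial of degree $N-1$ is non-zero in $A$, which proves (ii).
\end{proof}

\section{Further applications}\label{SecFurther}

\subsection{Generators of tensor ideals}

The generators of minimal degree for the ideals in \ref{Class} come from Young symmetrisers of rectangles. The following gives connected generators, by a closed formula.

\begin{thm}
Consider case {\rm (G)} or {\rm (O)}, and a signature $(a,b)$ of size $n$. Let $\delta$ be the superdimension of $V_{a,b}$. The kernel of the functor $X\mapsto V_{a,b}$ on $\RG$, respectively $\RO$, is generated as a tensor ideal by $v_{n+1}$.
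\end{thm}
\begin{proof}
Let $\cJ_j$ be this kernel. Then $\cJ_{j+1}$ corresponds to a signature of size greater than $n$, which is not a box of $\Lambda_{n+1}$. By Theorem~\ref{ThmStair} and \eqref{eqSFT}, $v_{n+1}$ lies in $\cJ_j$ and not in $\cJ_{j+1}$. By \ref{Class}, the only tensor ideal which is contained in $\cJ_j$ and not in $\cJ_{j+1}$ is $\cJ_j$ itself.
\end{proof}

\subsection{A single supergroup}

Besides the orthosymplectic case, we consider the periplectic one. Here $V=\mk^{n|n}$ has an odd non-degenerate supersymmetric form, and taking adjoints again defines an involution of $M(V)$.

\begin{prop}
Let $d$ be the least degree of a non-zero identity with involution of $M(V)$.
\begin{enumerate}[(i)]
\item For $\OSp(a|2b)$, with $r_c=(a+1)(b+1)$ and $\delta=a-2b$, we have
$$r_c\;\le\; d+1\;\le\;2r_c+(\delta-1)^2/4.$$
\item In the periplectic case, with $r_c=(n+1)(n+2)/2$, we have
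$$r_c\;\le\;d+1\;\le\;(n+1)^2\;<\;2r_c.$$
\end{enumerate}
\end{prop}
\begin{proof}
The lower bound in (i) follows from \ref{DefC} and \eqref{eqSFT}. By Lemma~\ref{LemVan} in case (O),
$$d+1\;\le\;\tfrac14(a+2b+2)^2\;\le\;\tfrac14\big((a+1)+(2b+2)\big)^2\;=\;2r_c+\tfrac14(\delta-1)^2.$$

For (ii), let $w$ run over the multilinear words in $x_1,\ldots,x_{N-1}$. Up to sign, the functions $\str(wx_N)$ are the contractions of $V^{\otimes 2N}$ along pairwise distinct Brauer diagrams. These contractions are linearly independent for $N<r_c$, by \cite[Theorem~7.3.1(ii) and Proposition~8.3.3(i)]{Co}. This gives the lower bound.

For the upper bound, let $\fg=\fp$ be the skew-adjoint operators. Take a basis of $V$ consisting of $n$ hyperbolic pairs, each with one even and one odd vector, and let $\fa$ be the diagonal elements of $\fg$. The eigenvalues of $h\in\fa$ are $\pm h_1,\ldots,\pm h_n$, and they are distinct for generic $h$. The proof of Lemma~\ref{LemVan} in case (O) thus applies with $r=n+1$ and $D=2n+1$. It yields an identity of degree $(n+1)^2-1$.
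\end{proof}

\subsection{Orthogonal invariants}

Kuzmin's lower bound for the generators of matrix invariants persists for symmetric matrices and the orthogonal group.

\begin{prop}
For $n\ge3$, the algebra of $\mathrm{O}(n)$-invariant polynomials on $(n+1)$-tuples of symmetric $n\times n$ matrices needs a generator of degree $n(n+1)/2$.
\end{prop}
\begin{proof}
We work in case (J) with $D=n$, and set $N=N_n$. Let $v$ be obtained from $v_n$ by replacing each $y_i$ by $y_i+y_i^\ast$. The substitutions $y_i\mapsto y_i^\ast$ are given by transpositions in $\SG_{2N}$, so $v\in C_N\cap P_{\Lambda_n}$. Taking adjoints reverses the cyclic order of $y_1,\ldots,y_n$, which for $n\ge3$ gives a different cyclic order. Hence the monomials of $v_n$ are not cancelled in $v$, and $v\neq0$.

Suppose that the invariant $\tr(p_ny_n)$ of the symmetric matrices $x,y_1,\ldots,y_n$ is a polynomial in invariants of lower degree. All invariants are polynomials in traces of words, see \cite{Pr}. After composing with the projection onto symmetric matrices and linearising, we find
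$$v=f+g,\qquad\mbox{with $f\in K_{n,0}(N)$ and $g^c=0$.}$$
Now $v$ is orthogonal to $f$, because $(n,0)\notin\Lambda_n$. It is orthogonal to $g$, because it is connected. So $\langle v,v\rangle=0$, which is impossible for a non-zero vector with rational coefficients.
\end{proof}

\end{document}
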